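\documentclass[11pt,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\MSAT}{\textup{MAX-CNF-SAT}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{A Short Proof of the Approximability of MAX-CNF-SAT Parameterized by
Clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dell, Kim, Lampis, Mitsou, and M\"omke proved that \MSAT\ has a randomized
\FPT\ approximation scheme when the parameter is the clique-width~$k$ of the
incidence graph. We give a short proof of their theorem. With
$d=\lceil\epsilon^{-1}\ln\epsilon^{-1}\rceil$, the algorithm is as follows:
\begin{enumerate}
  \item Ignore the clauses with more than $d$ variables.
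  \item Find an optimal assignment for the others. Their primal graph has
    treewidth less than $2kd$.
  \item Flip each variable independently with probability $\epsilon$.
\end{enumerate}
It satisfies at least $(1-\epsilon)\OPT$ clauses in expectation and runs in
time $2^{O(kd)}$ times a polynomial. The only result we use without proof is
the textbook algorithm for finding a tree decomposition. The same argument
gives a deterministic scheme for weighted formulas, parameterized by mim-width.
\end{abstract}

\section{Introduction}

The problem \MSAT\ asks for a truth assignment that satisfies as many clauses
of a given formula as possible. It is hard to approximate beyond a constant
factor~\cite{H01}, and it is hard to solve exactly even on some highly
structured formulas. This paper concerns a setting in which structure and
approximation together make the problem tractable, although neither does so
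alone.

\paragraph{Parameterized \MSAT.}
A problem is \emph{fixed-parameter tractable} (\FPT) for a parameter~$k$ if it
can be solved in time $f(k)$ times a polynomial in the input size, with $f$
computable. Let $k$ be the clique-width of the formula's incidence graph. Then
\MSAT\ can be solved in polynomial time for each fixed~$k$~\cite{STV15}, but
already satisfiability is $\mathsf{W}[1]$-hard~\cite{OPS13}. An exact \FPT\
algorithm is therefore unlikely.

\paragraph{Approximation.}
Dell, Kim, Lampis, Mitsou, and M\"omke~\cite[Theorem~3.1]{DKLMM15} showed that
a $(1-\epsilon)$-approximation, in expectation, can nevertheless be computed in
time $f(\epsilon,k)$ times a polynomial. They treat short clauses exactly,
using a theorem of Gurski and Wanke~\cite{GW00} to pass from clique-width to
treewidth, and they treat long clauses by random choices. Most of their proof
goes into reconciling the two. A pigeonhole argument finds a range of clause
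lengths that can be discarded. Three cases are then distinguished according to
the proportions of short and long clauses. In the main case, a counting lemma
drives a greedy search for variables that meet almost all long clauses and few
short ones. We are not aware of another published proof of the theorem.

\paragraph{Results.}
We prove the theorem in full (Theorem~\ref{thm:main}) without the pigeonhole
argument, the three cases, the counting lemma, or the greedy search. In their
place we add a little noise to \emph{every} variable, so that each clause can
be analyzed on its own. We also do without the Gurski--Wanke theorem. A direct
argument bounds the treewidth of the \emph{primal} graph of the short clauses,
after which it suffices to eliminate variables one bag at a time.

The shorter proof also gives more. The threshold between short and long
clauses, for which the pigeonhole argument gives a bound at least exponential
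in $1/\epsilon$, becomes $\lceil\epsilon^{-1}\ln\epsilon^{-1}\rceil$. Moreover,
the algorithm can be made deterministic, accepts weights, and works for the
more general parameter mim-width (Theorem~\ref{thm:mim}).

Both halves of the proof have precedents. The division into short and long
clauses is that of Dell et al. Perturbing an assignment is an old device in the
approximation of \MSAT; see the survey~\cite{HO00}. Closest to our use of it is
Vu~\cite[Section~2]{Vu22}, whose streaming algorithm drops the clauses with
$\Omega(\epsilon^{-1}\log m)$ literals, solves a sample of the rest exactly,
and flips each variable with probability~$\epsilon$. Brakensiek, Huang,
Potechin, and Zwick~\cite[Appendix~E]{BHPZ21} use noise with a constant
threshold to reduce MAX NAE-SAT to its bounded-arity version, and they remark
that this also works for \MSAT. Lemma~\ref{lem:noise} is their observation and
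Vu's. Lemma~\ref{lem:width} adapts the idea behind~\cite{GW00}, that a label
class and its future neighbors form a biclique, one side of which must be
small. Our contribution is to see that noise removes the difficult part
of~\cite{DKLMM15}, and to prove what remains directly.

\section{Preliminaries}

\paragraph{Formulas.}
A CNF formula $\psi$ is a list of $m$ clauses over $n$ variables. We write
$|C|$ for the number of distinct variables in a clause~$C$, and $\OPT(\psi)$
for the largest number of clauses satisfied by one assignment. The formulas
$\psi^{\le d}$ and $\psi^{>d}$ have the same variables as $\psi$ and consist of
the clauses with $|C|\le d$ and $|C|>d$, respectively. The \emph{incidence
graph} $G^*_\psi$ has the variables and the clauses as vertices, and joins each
clause to the variables that occur in it, with either sign. The \emph{primal
graph} has the variables as vertices, and joins two of them if they occur in a
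common clause.

\paragraph{Clique-width.}
A graph has \emph{clique-width} at most $k$ if it can be built from single
vertices with labels in $\{1,\dots,k\}$ by three operations: taking the
disjoint union of two graphs, changing all labels $i$ to $j$, and adding all
edges between two distinct labels $i$ and~$j$~\cite{CO00}. Omitting vertices
from the construction shows that induced subgraphs also have clique-width at
most~$k$.

The disjoint unions of a construction form a rooted binary tree $T$ whose
leaves are the vertices of the graph. Let $A_t$ be the set of leaves in the
subtree rooted at~$t$. We need just one property:
\begin{itemize}
  \item[$(*)$] Each $A_t$ can be partitioned into at most $k$ classes so that
    vertices in the same class have the same neighbors outside~$A_t$.
\end{itemize}
Indeed, partition $A_t$ according to the labels at node~$t$. All edges leaving
$A_t$ are added later, and later operations cannot distinguish between vertices
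with equal labels.

\paragraph{Treewidth.}
A \emph{tree decomposition} of a graph is a tree with a set $B_t$ of vertices,
called a \emph{bag}, at each node~$t$. Every edge must lie in some bag, and the
nodes whose bags contain a given vertex must form a nonempty subtree. The
\emph{width} is $\max_t|B_t|-1$, and the \emph{treewidth} of the graph is the
least possible width. We use the following algorithm of Robertson and
Seymour~\cite{RS95}, see~\cite[Theorem~7.18]{CFK15}: given an $n$-vertex graph
of treewidth~$w$, it finds a tree decomposition of width at most $4w+4$ in time
$2^{O(w)}\poly(n)$. The value of $w$ need not be supplied, since we can try
$w=0,1,2,\dots$ in turn. The next lemma is classical~\cite{BB72}, and we recall
its proof.

\begin{lemma}\label{lem:dp}
If the primal graph of $\psi$ has treewidth $w$, then an optimal assignment can
be found in time $2^{O(w)}\poly(n+m)$.
\end{lemma}
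\begin{proof}
Compute a tree decomposition of width at most $4w+4$. The variables of a clause
form a clique and hence lie in a common bag, because pairwise intersecting
subtrees of a tree share a node. The number of satisfied clauses is thus a sum
$\sum_t f_t$, where $f_t$ is a table indexed by the assignments to~$B_t$. Let
$t$ be a leaf with neighbor~$s$. The variables in $B_t\setminus B_s$ lie in no
other bag. So we can maximize $f_t$ over them, add the resulting function of
$B_t\cap B_s$ to $f_s$, and delete~$t$, without changing the maximum of the
sum. Repeat until one node remains, and maximize its table. Reading the
maximizing choices in reverse order gives an optimal assignment.
\end{proof}

\section{\MSAT}

In Section~\ref{sec:cw} we prove the theorem of Dell et al. Informally, one
true literal is enough to satisfy a clause, so light noise rarely harms a
satisfied clause. A long violated clause, in contrast, has many chances to be
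repaired by the noise. Only the short clauses need to be optimized, and they
cannot form the large bicliques that set clique-width apart from treewidth.
Section~\ref{sec:mim} contains the extensions, which the main proof does not
need.

\subsection{Approximation algorithm for clique-width}\label{sec:cw}

We assume $0<\epsilon<1$, since any assignment will do for $\epsilon\ge1$, and
we set $d=\lceil\epsilon^{-1}\ln\epsilon^{-1}\rceil$.\footnote{To work with
fair coins and exact arithmetic, first round $\epsilon$ down to a power
of~$1/2$. This changes $d$ by at most a constant factor.}

\begin{theorem}\label{thm:main}
Let $\psi$ be a CNF formula with $n$ variables and $m$ clauses whose incidence
graph has clique-width~$k$. Given only $\psi$ and $\epsilon$, a randomized
algorithm finds, in time $2^{O(kd)}\poly(n+m)$, an assignment for which the
expected number of satisfied clauses is at least $(1-\epsilon)\OPT(\psi)$.
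\end{theorem}

The first lemma describes the effect of the noise.

\begin{lemma}\label{lem:noise}
Let $\sigma$ arise from an assignment $\tau$ by flipping each variable
independently with probability~$\epsilon$. If $\tau$ satisfies the clause $C$,
or if $|C|>d$, then $\sigma$ satisfies $C$ with probability at
least~$1-\epsilon$.
\end{lemma}
\begin{proof}
If $\tau$ satisfies $C$, fix a true literal of~$C$. It stays true with
probability $1-\epsilon$. Otherwise $|C|>d$, and $C$ stays violated only if none
of its variables is flipped. This has probability
$(1-\epsilon)^{|C|}\le e^{-\epsilon d}\le\epsilon$.
\end{proof}

The second lemma lets us solve the short clauses exactly.

\begin{lemma}\label{lem:width}
If $G^*_\phi$ has clique-width at most $k$ and every clause of $\phi$ has at
most $d$ variables, then the primal graph of $\phi$ has treewidth less
than~$2kd$.
\end{lemma}
\begin{proof}
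Let $T$ be a tree with property $(*)$ for $G^*_\phi$. Its leaves are the
variables and the clauses. Call a variable \emph{cut at~$t$} if it is an
endpoint of an edge of $G^*_\phi$ that leaves~$A_t$.

At most $kd$ variables are cut at~$t$. Indeed, by $(*)$, the edges leaving
$A_t$ form at most $k$ bicliques, each between a class and its neighbors
outside~$A_t$. As $G^*_\phi$ is bipartite, such a biclique has variables on one
side and clauses on the other. Any one of these clauses contains all of these
variables, so there are at most $d$ of them.

Now put each variable $x$ into the bag of the leaf $x$, and into every bag on
the paths in $T$ from $x$ to the clauses containing~$x$. The bags containing
$x$ form a subtree, and the bag of a leaf $C$ consists of the variables of~$C$.
We thus have a tree decomposition of the primal graph, whose leaf bags have size
at most~$d$. If $x$ is in the bag of an inner node~$t$, then the path from $x$
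to some clause containing $x$ uses the edge from $t$ to one of its two children,
and so $x$ is cut at that child. Hence $|B_t|\le 2kd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The incidence graph of $\psi^{\le d}$ is an induced subgraph of $G^*_\psi$, so
its clique-width is at most~$k$. By Lemmas~\ref{lem:width} and~\ref{lem:dp}, we
can find an optimal assignment $\tau$ for $\psi^{\le d}$ in time
$2^{O(kd)}\poly(n+m)$. We flip each variable of $\tau$ independently with
probability $\epsilon$ and output the result. Lemma~\ref{lem:noise} applies to
the short clauses satisfied by $\tau$ and to all long clauses. The expected
number of satisfied clauses is therefore at least
\[
  (1-\epsilon)\bigl(\OPT(\psi^{\le d})+|\psi^{>d}|\bigr)
  \;\ge\;(1-\epsilon)\OPT(\psi)\,.\qedhere
\]
\end{proof}

The tree $T$ appears only in the analysis, so the algorithm never has to compute
a clique-width construction.

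\subsection{Deterministic algorithm for mim-width}\label{sec:mim}

For a rooted binary tree whose leaves are the vertices of a graph, let $H_t$ be
the graph formed by the edges leaving~$A_t$. The \emph{mim-width}~\cite{V12} of
the graph is at most $k$ if, for some such tree, no $H_t$ has an induced
matching with more than $k$ edges. Pruning the tree shows that this bound passes
to induced subgraphs. Mim-width is at most clique-width, since a class of $(*)$
meets at most one edge of an induced matching of~$H_t$.

Brettell, Munaro, Paulusma, and Yang~\cite{BMPY23} showed that bounded mim-width
implies bounded treewidth for graphs that exclude a fixed biclique as a
subgraph. For short clauses, a linear bound follows from the standard
private-neighbor argument (compare~\cite{BV13}).

\begin{theorem}\label{thm:mim}
Let $\psi$ be a CNF formula with nonnegative integer clause weights whose
incidence graph has mim-width at most $k\ge1$. Given only $\psi$, the weights,
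and $\epsilon$, a deterministic algorithm finds an assignment whose satisfied
weight is at least $1-\epsilon$ times the optimum. It runs in time $2^{O(kd)}$
times a polynomial in the input size.
\end{theorem}
\begin{proof}
The proof of Lemma~\ref{lem:width} uses clique-width only to show that at most
$kd$ variables are cut at~$t$. To get this bound from mim-width, choose an
inclusion-minimal set $D$ of clauses such that every variable cut at $t$ is
adjacent in $H_t$ to a member of~$D$. By minimality, each $C\in D$ has a
neighbor $x_C$ in $H_t$ that is adjacent in $H_t$ to no other member of~$D$. No
edge joins two variables or two clauses, so the edges $Cx_C$ form an induced
matching of~$H_t$. Thus $|D|\le k$, and at most $kd$ variables are cut.

The proofs of Lemma~\ref{lem:dp} and Theorem~\ref{thm:main} remain valid when
each clause is counted with its weight.

Finally, we remove the randomness by the method of conditional expectations.
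Suppose that the output values of some variables have been fixed. A clause with
two opposite literals is always satisfied. Any other clause is violated with a
probability that is a product of at most $n$ factors from
$\{0,1,\epsilon,1-\epsilon\}$. We can therefore compute the conditional
expectation of the satisfied weight exactly. We fix the variables one by one,
each time choosing a value that does not decrease this expectation.
\end{proof}

\end{document}
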